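\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{defiintro}[theoremintro]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\title[Stringy invariants of threefolds]{Stringy Invariants of Threefolds Depend on the $\mathbb{Q}$-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batyrev's formula for the stringy $E$-function makes sense on any resolution without zero log discrepancies, and Veys asked whether its value is independent of such a resolution. We answer the orbifold version of this question negatively in dimension three, the smallest possible dimension. For every $d\geq5$ we give an isolated hypersurface singularity of multiplicity $d$ in $\mathbb{C}^4$ with two projective $\mathbb{Q}$-resolutions whose stringy Euler numbers differ. Each has a single exceptional divisor, of log discrepancy $4-d$. One is smooth and the other has curves of Du Val singularities. The question for two smooth resolutions of a threefold is not settled here.
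\end{abstract}

\maketitle

\section*{Introduction}

A \emph{stringy invariant} of a singular variety is a weighted count of the strata of a resolution, with weights chosen so that the resolution does not matter. The basic examples are the \emph{stringy $E$-function} and the \emph{stringy Euler number}, defined by Batyrev for log terminal varieties and pairs~\cite{Bat98,Bat99}. In the second one, a point lying on exceptional divisors with log discrepancies $a_1,\dots,a_k$ has weight $1/(a_1\cdots a_k)$.

These weights only require the $a_i$ to be nonzero, whereas the proofs of independence require them to be positive. With negative $a_i$ the motivic integral diverges, and a weak factorization between two resolutions may pass through a divisor with $a_i=0$. Veys asked whether all log resolutions without zero log discrepancies nevertheless give the same value~\cite{Vey03,Vey06}. The same difficulty arises for the elliptic genus of Borisov and Libgober~\cite{BL03}. Veys gave a positive answer for surfaces~\cite{Vey04}, and in any dimension for resolutions that factor through a relative log minimal model~\cite{Vey03}. He also showed that the related principal value integrals on complete varieties need not be birational invariants~\cite{Vey07}; in that problem the two models are not required to resolve a common variety.

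Stringy invariants can also be computed on \emph{$\QQ$-resolutions}, where abelian quotient singularities are allowed. Such models are what weighted blow-ups produce, see~\cite{ATW24}. In the log terminal case the McKay correspondence~\cite{Bat99,DL02,Yas06} shows that they give the same Euler number as smooth resolutions, and Le\'on-Cardenal, Mart\'in-Morales, Veys and Viu-Sos~\cite{LMVV20} found a closed formula for the weights. That formula again makes sense whenever no log discrepancy vanishes, so Veys's question extends to $\QQ$-resolutions. In this paper we determine the dimensions in which the extended question has a positive answer.

We first fix notation. Varieties are complex, $[T]$ denotes the Hodge--Deligne polynomial of $T$, and $\LL=[\CC]$. Let $X$ be a normal $\QQ$-Gorenstein variety of dimension $m$, and let $\pi:Y\to X$ be a $\QQ$-resolution with exceptional prime divisors $E_i$, see Definition~\ref{def:qres}. Write
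\[
K_Y+\sum_i(1-a_i)E_i=\pi^*K_X .
\]
We call $\pi$ \emph{admissible} if every $a_i$ is nonzero. Around $y\in Y$ there is a chart $\CC^m/G_y$, with $G_y$ small and diagonal, in which each $E_i$ through $y$ is a coordinate hyperplane. Put $\nu_j=a_i$ if the $j$th coordinate hyperplane is $E_i$, and $\nu_j=1$ if it is not exceptional. Write $\gamma\in G_y$ as $\diag(e^{2\pi i\theta_1(\gamma)},\dots,e^{2\pi i\theta_m(\gamma)})$ with $0\leq\theta_j(\gamma)<1$. Up to the normalizing factor $\LL^{-m}$, the weights of~\cite[Theorem~4 and Corollary~3.5]{LMVV20} are
\begin{equation}\label{eq:weights}
\Phi(y)=\Big(\sum_{\gamma\in G_y}\LL^{\sum_j\nu_j\theta_j(\gamma)}\Big)\prod_{j=1}^m\frac{\LL-1}{\LL^{\nu_j}-1},
\qquad
\phi(y)=\frac{|G_y|}{\nu_1\cdots\nu_m}.
\end{equation}

\begin{defiintro}\label{def:stringy}
Let $\pi:Y\to X$ be an admissible $\QQ$-resolution and $W\subset X$ a closed subvariety. Choose a finite stratification $Y=\bigsqcup_kY_k$ on which the local data are constant, and points $y_k\in Y_k$. The \emph{stringy $E$-function} and \emph{stringy Euler number} of $Y$ over $W$ are
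\[
\mathcal{E}_W(Y)=\sum_k[Y_k\cap\pi^{-1}W]\,\Phi(y_k),
\qquad
e_W(Y)=\sum_k\chi(Y_k\cap\pi^{-1}W)\,\phi(y_k).
\]
\end{defiintro}

For smooth $Y$ these are Batyrev's expressions. Our first statement records what the perturbation method of~\cite{Vey03} gives for $\QQ$-resolutions.

\begin{theoremintro}\label{thm:positive}
Let $Y_1,Y_2$ be admissible $\QQ$-resolutions of $X$. Then $e_W(Y_1)=e_W(Y_2)$ for every $W$ in each of the following cases.
\begin{enumerate}
\item There are birational morphisms $Y_j\to M_j$ over $X$, where $M_1$ and $M_2$ are log terminal, proper over $X$, and $K$-equivalent.
\item $X$ is a surface.
\end{enumerate}
\end{theoremintro}

By (1), neither birational morphisms nor flops between admissible $\QQ$-resolutions change $e_W$. We show that a flip can change it. For $w\geq1$ let
\[
H=\{u\alpha+v\beta+z^w=0\}\subset\CC^5,
\]
and let $\CC^*$ act on $(u,v,\alpha,\beta,z)$ with weights $(1,1,-w-1,-w-1,-1)$. Put
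\[
M^+=\big(H\setminus\{u=v=0\}\big)/\CC^*,\qquad
M^-=\big(H\setminus\{\alpha=\beta=0\}\big)/\CC^*,
\]
and let $D^\pm\subset M^\pm$ be the divisor $z=0$. Constructing flips from $\CC^*$-actions on hypersurfaces is an idea of Reid, developed by Brown~\cite{Bro99}.

\begin{theoremintro}\label{thm:flip}
The threefolds $M^+$ and $M^-$ are isomorphic outside curves $Z^\pm\cong\PP^1$ contained in $D^\pm$. The first is smooth, the second has transversal $A_w$-singularities along $Z^-$, and $D^\pm$ has $\QQ$-normal crossings. Give $D^\pm$ the log discrepancy $-w$. Then, for $y^\pm\in Z^\pm$,
\[
\Phi(y^-)=\Phi(y^+)-\LL,\qquad \phi(y^-)=\phi(y^+)-1 .
\]
\end{theoremintro}

Our main result realizes this flip between resolutions of a single singularity, with no boundary divisor. For $d\geq5$ put $n=d-2$ and
\begin{equation}\label{eq:f}
f_d=x_0y_1(x_0^n+y_1^n)+x_1y_0(x_1^n+y_0^n)+(x_0y_0)^n+(x_1y_1)^n .
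\end{equation}

\begin{theoremintro}\label{thm:main}
Let $d\geq5$ and $N=(d-1)^2+1$. Let $X$ be a sufficiently small Zariski neighbourhood of the origin in $\{f_d=0\}\subset\CC^4$. Then $0$ is the only singular point of $X$, and there are admissible $\QQ$-resolutions $Y_0,\dots,Y_N$ of $X$ with the following properties.
\begin{enumerate}
\item Each $Y_k\to X$ is an isomorphism over $X\setminus\{0\}$. Its fibre over $0$ is a prime divisor of log discrepancy $4-d$.
\item $Y_0$ is smooth, and both $Y_0$ and $Y_N$ are projective over $X$.
\item For $0\leq k\leq N$,
\[
\mathcal{E}_0(Y_k)=\mathcal{E}_0(Y_0)-k\,\LL(\LL+1),
\qquad
e_0(Y_k)=-\frac{d^3-4d^2+6d}{d-4}-2k .
\]
\end{enumerate}
\end{theoremintro}

Taking products with affine spaces, we conclude that the stringy Euler number is independent of the admissible $\QQ$-resolution for all varieties of dimension $m$ if and only if $m\leq2$. In particular, no invariant of isolated threefold hypersurface singularities agrees with~\eqref{eq:weights} on all admissible $\QQ$-resolutions. There is not even a uniform bound on the number of values.

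The resolutions $Y_k$ with $k>0$ are not smooth, and resolving them creates a zero log discrepancy, see Remark~\ref{rk:zero}. Theorem~\ref{thm:main} therefore does not decide Veys's original question for two smooth resolutions of a threefold.

Section~\ref{sec:prelim} contains the definitions and the log terminal case. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive} and Theorem~\ref{thm:flip} in Section~\ref{sec:flip}. In Section~\ref{sec:family} we resolve the singularities~\eqref{eq:f} and prove Theorem~\ref{thm:main}. The last two sections do not depend on Section~\ref{sec:positive}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quotient charts and $\QQ$-resolutions}

A finite subgroup of $\mathrm{GL}_m(\CC)$ is \emph{small} if it contains no pseudo-reflection. The following notion of normal crossings goes back to Steenbrink~\cite{Ste77}.

\begin{defi}\label{def:qres}
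Prime divisors $E_i$ on a normal variety $Y$ have \emph{$\QQ$-normal crossings} if every germ $(Y,y)$ is analytically isomorphic to $(\CC^m/G_y,0)$, with $G_y$ finite, small and diagonal, so that the $E_i$ through $y$ become images of distinct coordinate hyperplanes. A \emph{$\QQ$-resolution} of $X$ is a proper birational morphism from a normal variety $Y$ whose exceptional prime divisors have $\QQ$-normal crossings.
\end{defi}

More generally, let $\Delta=\sum_i(1-a_i)E_i$ be any $\QQ$-divisor whose components have $\QQ$-normal crossings, with all $a_i\neq0$. It need not be effective. Formula~\eqref{eq:weights} defines a constructible function $\phi$ on $Y$. For a closed subset $T\subset Y$ we write $e_T(Y,\Delta)$ for the integral of $\phi$ over $T$ with respect to the Euler characteristic.

\subsection{The log terminal case}

We use the following known form of the McKay correspondence.

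\begin{theorem}[{\cite{Bat99}, \cite{Yas06}, \cite[Section~3]{LMVV20}}]\label{thm:klt}
Let $(Y,\Delta)$ be as above, with all $a_i>0$. Let $h:\widetilde Y\to Y$ be a log resolution with $\widetilde Y$ smooth, and define $\widetilde\Delta$ by $K_{\widetilde Y}+\widetilde\Delta=h^*(K_Y+\Delta)$. Then
\[
e_T(Y,\Delta)=e_{h^{-1}T}(\widetilde Y,\widetilde\Delta).
\]
\end{theorem}

We recall the reason. Both sides are integrals over $T$, so one may take $T=\{y\}$. The right-hand side is independent of $h$ by Batyrev's theorem, and can be computed on a toric resolution of the chart at $y$. It is then the normalized volume of the simplex on which the log discrepancy function is at most $1$. This volume is $|G_y|/(\nu_1\cdots\nu_m)$.

\section{Resolutions over a log terminal model}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(1) Denote the morphisms by $\pi_j:Y_j\to X$ and $g_j:Y_j\to M_j$, and choose compatible canonical divisors. For $s\in\QQ$ define $\Delta_j(s)$ by
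\[
K_{Y_j}+\Delta_j(s)=(1-s)\,g_j^*K_{M_j}+s\,\pi_j^*K_X .
\]
This divisor is supported on the $\pi_j$-exceptional divisors. Their log discrepancies are affine functions of $s$, positive at $s=0$ and nonzero at $s=1$. Hence
\[
R_j(s)=e_{\pi_j^{-1}W}\big(Y_j,\Delta_j(s)\big)
\]
is a rational function of $s$, regular at $s=1$, with $R_j(1)=e_W(Y_j)$.

By $K$-equivalence, the divisors $K_{Y_j}+\Delta_j(s)$ have the same pullback to a common log resolution. Theorem~\ref{thm:klt} gives $R_1(s)=R_2(s)$ for all rational $s$ near $0$. Thus $R_1=R_2$, and we evaluate at $s=1$.

(2) Let $Y$ be an admissible $\QQ$-resolution of the surface $X$, with reduced exceptional divisor $E$. The pair $(Y,E)$ is log canonical. Let $(M,E_M)$ be its log canonical model over $X$. As we are in dimension two, $Y\to M$ is a morphism. The model does not depend on $Y$, because the relative log canonical algebra is unchanged on passing to a smooth log resolution with its reduced exceptional divisor. By (1) it suffices to show that $M$ is log terminal.

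At a point of $E_M$, removing the boundary from the log canonical pair $(M,E_M)$ strictly increases the numerical log discrepancies of all divisors over that point. So $M$ is numerically log terminal there, and hence log terminal~\cite[Section~4.1]{KM98}.

At a point outside $E_M$, the morphism $M\to X$ is a local isomorphism, so $X$ is log canonical there. The divisors of $Y$ over this point have $a_i\geq0$, and admissibility gives $a_i>0$. Since they have $\QQ$-normal crossings, the point is log terminal.
\end{proof}

\section{A flip that changes the stringy invariants}\label{sec:flip}

Fix $w\geq1$ and put $r=w+1$. We write $H^+=H\setminus\{u=v=0\}$ and $H^-=H\setminus\{\alpha=\beta=0\}$. On $H$, each of the conditions $u=v=0$ and $\alpha=\beta=0$ forces $z=0$. Consequently $H^+$ and $H^-$ are the semistable loci for the two signs of the linearization. All their points are stable, so $M^\pm=H^\pm/\CC^*$ are geometric quotients, projective over
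\[
M^0=\Spec\CC[H]^{\CC^*}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Let $Z^+=\{\alpha=\beta=z=0\}\subset M^+$ and $Z^-=\{u=v=z=0\}\subset M^-$. These are projective lines, with coordinates $(u:v)$ and $(\alpha:\beta)$. Both complements $M^\pm\setminus Z^\pm$ equal $(H^+\cap H^-)/\CC^*$.

On the chart $u\neq0$ of $M^+$ we set $u=1$ and solve the equation of $H$ for $\alpha$. The chart is $\CC^3$ with coordinates $(v,\beta,z)$. The chart $v\neq0$ is symmetric. Thus $M^+$ and $D^+$ are smooth, and
\[
\Phi(y^+)=\frac{\LL-1}{\LL^{-w}-1},\qquad \phi(y^+)=-\frac1w .
\]

On the chart $\alpha\neq0$ of $M^-$ we set $\alpha=1$ and solve for $u$. The chart is $\CC^3/\mu_r$, with action
\begin{equation}\label{eq:chart}
\lambda\cdot(v,z,\beta)=(\lambda v,\lambda^{-1}z,\beta).
\end{equation}
The chart $\beta\neq0$ is symmetric. The action is small, $D^-$ is the image of $\{z=0\}$, and the singular locus $Z^-$ is the image of $\{v=z=0\}$. This proves the geometric assertions.

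Along $Z^-$ we have $\nu=(1,-w,1)$. The nontrivial elements of $\mu_r$ have $\theta=\big(\frac jr,\frac{r-j}r,0\big)$ with $1\leq j\leq w$, and for these
\[
\nu_1\theta_1+\nu_2\theta_2+\nu_3\theta_3=\frac{j-w(r-j)}{r}=j-w .
\]
The identity element contributes $\Phi(y^+)$. Therefore
\[
\Phi(y^-)-\Phi(y^+)=\frac{\LL-1}{\LL^{-w}-1}\sum_{j=1}^w\LL^{j-w}
=\frac{\LL^{1-w}(\LL^w-1)}{\LL^{-w}-1}=-\LL .
\]
Likewise $\phi(y^-)-\phi(y^+)=(r-1)/(-w)=-1$.
\end{proof}

The next lemma lets us recognize $M^+$ inside a resolution. Consider the invariant functions
\[
a=v^r\alpha,\qquad b=u^r\beta,\qquad \xi=zu,\qquad \eta=zv .
\]

\begin{lemma}\label{lem:model}\mbox{}
\begin{enumerate}
\item The map $(u,v,\alpha,\beta,z)\mapsto(u,v,a,b,z)$ is an equivariant isomorphism from $H^+$ onto
\[
\big\{a\,u^{r+1}+b\,v^{r+1}+z^w(uv)^r=0,\ (u,v)\neq(0,0)\big\}\subset\CC^5 .
\]
\item The morphisms $(a,b,\xi,\eta):M^\pm\to\CC^4$ are proper.
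\item The divisor $rD^-$ is Cartier and ample on $M^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The displayed equation pulls back to $(uv)^r(u\alpha+v\beta+z^w)$. Where $u\neq0$, the source has coordinates $(u,v,\beta,z)$, the target has coordinates $(u,v,b,z)$, and $b=u^r\beta$. So the map is an isomorphism there. The same holds where $v\neq0$.

(2) It suffices to show that $M^0\to\CC^4$ is finite. Give $u,v,\alpha,\beta$ degree $w$ and $z$ degree $2$. Then $\CC[M^0]$ is positively graded and $a,b,\xi,\eta$ are homogeneous. We must check that their only common zero in $M^0$ is the vertex.

Suppose that they vanish at a point of $H$. If $u=v=0$, every invariant of positive degree vanishes there. If $u\neq0$, then $\xi=b=0$ gives $z=\beta=0$, and the equation of $H$ gives $\alpha=0$. Again every invariant of positive degree vanishes. The case $v\neq0$ is symmetric.

(3) On the two charts, $rD^-$ has equations $z^r/\alpha$ and $z^r/\beta$. The sections $\alpha/z^r$ and $\beta/z^r$ of $\OO(rD^-)$ have these affine charts as their nonvanishing loci. The charts cover $M^-$, so $\OO(rD^-)$ is ample.
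\end{proof}

\begin{remark}\label{rk:zero}
The minimal resolution of~\eqref{eq:chart} has $w$ exceptional divisors. With respect to $(M^-,(1+w)D^-)$ their log discrepancies are the numbers $j-w$ found above, namely $1-w,\dots,-1,0$. Every resolution of $M^-$ contains these divisors, as one sees by localizing at the generic point of $Z^-$. So no smooth model proper over $M^-$ avoids log discrepancy zero.
\end{remark}

\section{A family of threefold singularities}\label{sec:family}

Fix $d\geq5$ and put
\[
n=d-2,\qquad w=d-4,\qquad r=w+1=n-1,\qquad N=(n+1)^2+1 .
\]
Since $2n>d$, the polynomial $f=f_d$ has multiplicity $d$ at the origin. We carry out the constructions over the whole hypersurface $\overline X=\{f=0\}\subset\CC^4$ and restrict to a neighbourhood of the origin at the end.

\subsection{Two curves on a quadric}

On $\Sigma=\PP^1\times\PP^1$, with coordinates $(p_0:p_1)$ and $(q_0:q_1)$, consider the forms
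\[
A=p_0^{n+1}q_1+p_1^{n+1}q_0,\qquad
B=p_0q_1^{n+1}+p_1q_0^{n+1},\qquad
C=(p_0q_0)^n+(p_1q_1)^n .
\]
Let $\Omega=\{A=B=0\}$.

\begin{lemma}\label{lem:curves}
The curves $A=0$ and $B=0$ are smooth and rational. They meet transversally in $N$ points, and $C$ vanishes at none of these points.
\end{lemma}

\begin{proof}
Each curve is the graph of a morphism $\PP^1\to\PP^1$. In the coordinates $s=p_1/p_0$ and $t=q_1/q_0$ we have
\[
A=t+s^{n+1},\qquad B=s+t^{n+1},\qquad C=1+(st)^n .
\]
At a common zero of $A$ and $B$ we get $st=(st)^{n+1}$, so $(st)^n\in\{0,1\}$. Hence $C\neq0$ there, and the Jacobian $(n+1)^2(st)^n-1$ of $(A,B)$ is nonzero.

The only point of $\Omega$ outside this chart is $p_0=q_0=0$. Exchanging the indices $0$ and $1$ preserves $A,B,C$ and takes it to $s=t=0$. So the same conclusions hold at that point. The curves have bidegrees $(n+1,1)$ and $(1,n+1)$, whence $|\Omega|=(n+1)^2+1$.
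\end{proof}

\subsection{The smooth resolution}

Let $P\to\CC^2\times\CC^2$ be the product of the blow-ups of the two factors at their origins. It is the total space of $\OO(-1,0)\oplus\OO(0,-1)$ over $\Sigma$. In fibre coordinates $\xi,\eta$ the map is
\[
x_i=\xi p_i,\qquad y_i=\eta q_i .
\]
Let $\widetilde P\to P$ be the blow-up of the zero section. Over an open set $V\subset\Sigma$ that trivializes both line bundles, $\widetilde P$ is the quotient of
\[
V\times\{(u,v,z)\in\CC^3:(u,v)\neq(0,0)\}
\]
by $\CC^*$ acting with weights $(1,1,-1)$, and $\xi=zu$, $\eta=zv$. Denote the composite morphism by $\rho:\widetilde P\to\CC^4$. Substitution in~\eqref{eq:f} gives
\begin{equation}\label{eq:G}
\rho^*f=z^d\,uv\,G,\qquad G=Au^n+Bv^n+Cz^w(uv)^{r}.
\end{equation}
Let $Y=\{G=0\}\subset\widetilde P$, let $\pi:Y\to\overline X$ be the induced projective morphism, and let $E=Y\cap\{z=0\}$. As a set, $E=\pi^{-1}(0)$.

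\begin{lemma}\label{lem:smooth}
The morphism $\pi$ is an isomorphism over $\overline X\setminus\{0\}$. The surface $E$ is smooth and irreducible, and $Y$ is smooth along $E$. The origin is an isolated singularity of $\overline X$, the log discrepancy of $E$ is $-w$, and $\chi(E)=d^3-4d^2+6d$.
\end{lemma}

\begin{proof}
Over $\{x\neq0,\ y\neq0\}$ the morphism $\rho$ is an isomorphism and identifies $Y$ with $\overline X$. Over a point $(0,y)$ with $y\neq0$, the fibre of $\rho$ is a line with coordinates $(p_0:p_1)$, on which $u=0$ and $q$ is fixed. The restriction of $G$ to this line is a nonzero multiple of the linear form $p_0q_1^{n+1}+p_1q_0^{n+1}$. So the fibre of $\pi$ is one reduced point. Points $(x,0)$ with $x\neq0$ are symmetric. Thus $\pi$ is a closed immersion over $\overline X\setminus\{0\}$. Its image contains a dense open subscheme, and a hypersurface has no embedded components, so it is an isomorphism there.

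The surface $E$ is given by $Au^n+Bv^n=0$ in a $\PP^1$-bundle over $\Sigma$. At a singular point with $uv\neq0$, the derivatives in $u$ and $v$ would give $A=B=0$. We would then have $u^n\,dA+v^n\,dB=0$, contrary to Lemma~\ref{lem:curves}. At a point with $u=0$ we have $B=0$ and $dB\neq0$, so $E$ is smooth there, and similarly for $v=0$. Since $E$ is a smooth Cartier divisor in $Y$, the threefold $Y$ is smooth along it. By properness, $\overline X$ is smooth in a punctured neighbourhood of $0$. In particular it is normal near $0$.

The projection $E\to\Sigma$ is an unramified covering of degree $n$ over $\{AB\neq0\}$. It is bijective over $\{AB=0\}\setminus\Omega$, and has fibre $\PP^1$ over each point of $\Omega$. Every component of $E$ therefore maps onto $\Sigma$. As $E$ is smooth and some fibres are single points, $E$ is irreducible. The three subsets of $\Sigma$ have Euler characteristics $N$, $4-2N$ and $N$, so
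\[
\chi(E)=nN+(4-2N)+2N=nN+4=d^3-4d^2+6d .
\]

Finally, the relative canonical divisor of $\rho$ is the divisor of $z^3uv$. By~\eqref{eq:G} and adjunction, $K_Y=\pi^*K_{\overline X}+(3-d)E$ near $E$. The log discrepancy is $4-d=-w$.
\end{proof}

\subsection{The other resolutions and their invariants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $o\in\Omega$ choose an affine neighbourhood $V\subset\Sigma$ that trivializes the two line bundles and contains no other point of $\Omega$. By Lemma~\ref{lem:curves} we may shrink $V$ so that $C$ is a unit and
\[
(a,b)=(A/C,\,B/C):V\longrightarrow\CC^2
\]
is \'etale. The preimage of the origin is then the single reduced point $o$. Write $Y_V$ and $P_V=V\times\CC^2$ for the parts of $Y$ and $P$ over $V$. Since $n=r+1$, equation~\eqref{eq:G} and Lemma~\ref{lem:model}(1) give
\[
Y_V\cong V\times_{\CC^2}M^+,
\]
where $M^+$ maps to $\CC^2$ by $(a,b)$. Define
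\[
Y'_V=V\times_{\CC^2}M^- .
\]
The functions $\xi,\eta$ give a morphism $Y'_V\to P_V$, which is proper by Lemma~\ref{lem:model}(2).

All of $a,b,\xi,\eta$ vanish on $Z^\pm$. Hence $Y_V$ and $Y'_V$ contain exactly one copy $Z_o^+$ of $Z^+$ and one copy $Z_o^-$ of $Z^-$, respectively. Both copies lie over the point $o$ of the zero section of $P$, and their complements are isomorphic over $P_V$. In particular, $Y_V$ and $Y'_V$ agree over $V\setminus\{o\}$.

For a subset $J\subset\Omega$ we can therefore replace $Y_V$ by $Y'_V$ at each $o\in J$ and glue in the Zariski topology. The resulting scheme $Y_J$ is proper over $P$, because properness is local on the base. It is thus proper over $\CC^4$. The function $f$ vanishes on it, so we obtain a proper morphism $Y_J\to\overline X$. This is an isomorphism over $\overline X\setminus\{0\}$, and its fibre over $0$ is the strict transform of $E$,
\begin{equation}\label{eq:fibre}
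E_J=\Big(E\setminus\bigcup_{o\in J}Z_o^+\Big)\sqcup\bigsqcup_{o\in J}Z_o^- .
\end{equation}

Near $Z_o^-$ the pair $(Y_J,E_J)$ is \'etale over $(M^-,D^-)$, and elsewhere it agrees with $(Y,E)$. Restrict everything to an irreducible neighbourhood $X$ of $0$ that is smooth outside $0$. By Theorem~\ref{thm:flip} and Lemma~\ref{lem:smooth}, $Y_J\to X$ is a $\QQ$-resolution. The divisors $E_J$ and $E$ define the same valuation, so $E_J$ has log discrepancy $-w\neq0$. Choose a subset $J$ with $k$ elements for each $k$, and put $Y_k=Y_J$. This proves (1).

The resolution $Y_0=Y$ is smooth and projective over $X$. For $Y_N=Y_\Omega$, we claim that the Cartier divisor $rE_\Omega$ is ample over $P$. This can be checked locally on $P$. Over each $P_V$ it follows from Lemma~\ref{lem:model}(3) by base change. Over $\Sigma\setminus\Omega$ the morphism $Y\to P$ is proper with finite fibres, so every line bundle is relatively ample there. This proves the claim. Since $P$ is projective over $\CC^4$, assertion (2) follows.

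By~\eqref{eq:fibre}, the sums of Definition~\ref{def:stringy} for $Y_k$ and $Y_0$ differ only in the contributions of $k$ projective lines. On each of them Theorem~\ref{thm:flip} lowers $\Phi$ by $\LL$ and $\phi$ by $1$. Consequently
\[
\mathcal{E}_0(Y_k)=[E]\,\frac{\LL-1}{\LL^{4-d}-1}-k\,\LL(\LL+1),
\qquad
e_0(Y_k)=\frac{\chi(E)}{4-d}-2k .
\]
Together with the value of $\chi(E)$ in Lemma~\ref{lem:smooth}, this proves (3).
\end{proof}

\begin{ex}
For $d=5$ the singularity is
\[
x_0y_1(x_0^3+y_1^3)+x_1y_0(x_1^3+y_0^3)+(x_0y_0)^3+(x_1y_1)^3=0 .
\]
The exceptional divisor has log discrepancy $-1$ and Euler characteristic $55$, so the smooth resolution gives $e_0(Y_0)=-55$. The projective $\QQ$-resolution $Y_{17}$ has transversal $A_1$-singularities along $17$ disjoint lines. Each of these lines contributes $-4$ instead of $-2$, and $e_0(Y_{17})=-89$.
\end{ex}

\end{document}
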